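\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollaryx}[theoremx]{Corollary}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
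\newcommand{\ord}{\operatorname{ord}}
\newcommand{\form}[1]{\langle #1\rangle}

\title{Quadratic forms that are local degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which quadratic forms are local $\Aff^1$-degrees of plane map germs over any field of characteristic not two, and of germs of any dimension when the field is a non-real local or global field. Over arbitrary fields, we show that the rank needed to realize all forms with $r$-dimensional anisotropic part has order exactly $r\log r$. The constructions rest on the Cayley-Bacharach theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon\RR^n\to\RR^n$ be a polynomial map whose local algebra at a zero is finite dimensional. A theorem of Eisenbud and Levine \cite{EL} and of Khimshiashvili \cite{Khi} says that the local topological degree of $f$ is the signature of a quadratic form on this algebra. The form makes sense over any field $k$, and it is called the EKL form of $f$. Answering a question of Eisenbud \cite{Eis}, Kass and Wickelgren \cite{KW} proved that its class is the local Brouwer degree in $\Aff^1$-homotopy theory. EKL forms are therefore the multiplicities with which rational solutions are counted in quadratically enriched enumerative geometry.

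Every integer is a local topological degree, but not every quadratic form is an EKL form. Quick, Strand and Wilson \cite{QSW} raised the problem of deciding which ones are. Assume that $\operatorname{char}k\ne2$. A nondegenerate form $q$ is the sum of an anisotropic form and of copies of the hyperbolic plane $\HH$. We write $\mu\geq1$ for the rank of $q$, and $r$ for its \emph{anisotropic dimension}, that is, the rank of its anisotropic part. The inequality of Eisenbud, Levine and Teissier \cite{EL} gives $r\leq\mu^{1-1/n}$ for EKL forms in $n$ variables. In \cite{QSW}, the bounds of \cite{EL} are shown to be attained in several cases, and the problem is solved for $\mu\leq7$. To our knowledge, no classification was known in higher rank for $n\geq2$.

In Section \ref{Section low} we solve the problem for plane germs, where the known inequality turns out to be the only obstruction.

\begin{theoremx}[see Theorem \ref{Theorem plane}]\label{THMX plane}
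A form of rank $\mu$ and anisotropic dimension $r$ is an EKL form in two variables if and only if $\mu\geq r^2$.
\end{theoremx}

New forms appear with a third variable, starting in rank $12$. In the next statement the number of variables is arbitrary.

\begin{theoremx}[see Theorem \ref{Theorem small}]\label{THMX small}
Assume that $r\leq4$ or that $\mu\leq14$. A form of rank $\mu$ and anisotropic dimension $r$ is an EKL form if and only if $r\leq4$ and $\mu\geq\min\{r^2,12\}$.
\end{theoremx}

This settles the problem, in every rank and dimension, over all fields on which forms of rank five are isotropic. By \cite[Chapter XI, \S6]{Lam}, we obtain in particular the following.

\begin{corollaryx}
Let $k$ be a non-archimedean local field, a totally imaginary number field, a global function field, or the function field of a complex surface, with $\operatorname{char}k\neq2$. A form over $k$ is an EKL form if and only if $\mu\geq\min\{r^2,12\}$.
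\end{corollaryx}

For instance, $\form{1,1,1,1}\perp h\HH$ is an EKL form over $\QQ_2$ exactly when $h\geq4$, and it comes from a plane germ exactly when $h\geq6$.

All these answers, like the one in \cite{QSW}, depend only on $\mu$ and $r$. In Section \ref{Section high} we show that no answer of this kind exists in general: over a suitable field there are two forms with the same $\mu$ and $r$, only one of which is an EKL form (see Corollary \ref{Corollary not numerical}). One can still ask for the best sufficient condition in terms of these two numbers. Let $N(r)$ be the least positive integer such that, over every field of characteristic not two, all forms of anisotropic dimension $r$ and rank at least $N(r)$ are EKL forms.

\begin{theoremx}[see Theorems \ref{Theorem upper} and \ref{Theorem lower}]\label{THMX N}
As $r\to\infty$,
\[
\left(\tfrac14-o(1)\right)r\log_2r\ \leq\ N(r)\ \leq\ \left(\tfrac12+o(1)\right)r\log_2r .
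\]
\end{theoremx}

To construct germs, we cut the cone over a complete intersection of points by one more equation. Each line of the cone contributes at most one diagonal entry to the Witt class, and the Cayley-Bacharach theorem lists the linear relations among these entries. The lower bound comes from a new obstruction. Up to a summand of rank $O(\mu/\log\mu)$, the Witt class of an EKL form is determined by a short jet of the map, and this jet has too few coefficients to produce a generic form.

We do not determine the asymptotic constant in Theorem \ref{THMX N}. Over real fields such as $\RR$ and $\QQ$, the exact list of EKL forms in three or more variables also remains open when $r\geq5$.

\section{EKL forms in two and three variables}\label{Section low}

In this section we prove Theorems \ref{THMX plane} and \ref{THMX small}. We first fix notation for the rest of the paper.

The field $k$ has characteristic different from two, and forms are nondegenerate symmetric bilinear forms. We write $q\sim q'$ for Witt equivalence, and refer to \cite{Lam} for the basic theory. Two facts will be used often. A form is determined by its rank and its Witt class. If $U$ is a totally isotropic subspace for $q$, then $q$ is Witt equivalent to the form induced on $U^\perp/U$.

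\begin{definition}
Let $f_1,\ldots,f_n\in k[x_1,\ldots,x_n]$ vanish at the origin, and assume that $Q=k[[x_1,\ldots,x_n]]/(f_1,\ldots,f_n)$ is finite dimensional. Write $f_i=\sum_ja_{ij}x_j$. The element $E=\det(a_{ij})$ generates the socle of $Q$. The \emph{EKL form} of $f$ is $(u,v)\mapsto\varphi(uv)$, where $\varphi\colon Q\to k$ is any linear map with $\varphi(E)=1$.
\end{definition}

\begin{remark}\label{Remark intrinsic}
Let $(Q,\m)$ be an Artinian local complete intersection $k$-algebra with residue field $k$ and embedding dimension at most $n$, where $n\geq 1$. Let $\varphi\colon Q\to k$ be a linear map which is non-zero on the socle. Then $(u,v)\mapsto\varphi(uv)$ is an EKL form in $n$ variables. Indeed, $Q$ is defined by $n$ power series in $n$ variables. These can be truncated to polynomials by Nakayama's lemma, and rescaling one of them gives $\varphi(E)=1$.

We also recall that $\dim_kQ\geq\prod_i\ord(f_i)$. In a minimal presentation all the orders are at least two, so the embedding dimension of $Q$ is at most $\log_2\dim_kQ$.
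\end{remark}

\begin{notation}\label{Notation grid}
A \emph{grid} is a set $\Gamma=S_1\times\cdots\times S_m\subseteq k^m$, with $m\geq1$ and $|S_i|=d_i\geq2$. We put $P_i(x)=\prod_{a\in S_i}(x-a)$, and
\[
e=\prod_{i=1}^m d_i,\qquad \sigma=\sum_{i=1}^m(d_i-1),\qquad c_p=\prod_{i=1}^mP_i'(p_i)^{-1}\quad\text{for }p\in\Gamma .
\]
Let $V_j\subseteq k^\Gamma$ be the space of restrictions of polynomials of degree at most $j$. The monomials $x^\alpha$ with $0\leq\alpha_i<d_i$ and $|\alpha|\leq j$ give a basis of $V_j$. Thus $V_j=0$ for $j<0$, and $V_j=k^\Gamma$ for $j\geq\sigma$.
\end{notation}

We need the Cayley-Bacharach theorem \cite{DGO,EGH} only for grids, where the proof is short.

\begin{lemma}[Cayley-Bacharach]\label{Lemma CB}
For every $j\in\ZZ$, the orthogonal complement of $V_j$ under the pairing $\sum_pc_pu_pv_p$ on $k^\Gamma$ is $V_{\sigma-1-j}$.
\end{lemma}
\begin{proof}
By Lagrange interpolation, $\sum_{a\in S_i}a^l/P_i'(a)=0$ for $0\leq l<d_i-1$. A monomial $x^\alpha$ of degree less than $\sigma$ has $\alpha_i<d_i-1$ for some $i$, so $\sum_pc_pp^\alpha=0$. Hence the two spaces are orthogonal. The symmetry $\alpha_i\mapsto d_i-1-\alpha_i$ shows that their dimensions add up to $e$.
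\end{proof}

The completed local ring of the cone over $\Gamma$ is the one-dimensional complete intersection
\[
R=k[[t,x_1,\ldots,x_m]]\big/\big(t^{d_1}P_1(x_1/t),\ldots,t^{d_m}P_m(x_m/t)\big).
\]
It is free over $k[[t]]$ on the monomials $x^\alpha$ with $\alpha_i<d_i$. Restriction to the lines $x=tp$ therefore identifies $R$ with the subring $\prod_{j\geq0}V_jt^j$ of $\overline R=\prod_{p\in\Gamma}k[[t]]$. In particular, $t^\sigma\overline R\subseteq R$.

The next lemma computes a Witt class one line at a time. The use of residues on the branches of a curve to compute signatures goes back to Montaldi and van Straten \cite{MvS}.

\begin{lemma}\label{Lemma branches}
Let $g=(g_p)_{p\in\Gamma}\in R$, and assume that $g_p=\gamma_pt^{o_p}+(\text{higher terms})$, with $\gamma_p\neq0$ and $o_p\geq1$, for all $p$. There is an EKL form $q$ in $m+1$ variables, of rank $\sum_po_p$, such that
\[
q\sim\sum_{p\,:\ o_p+\sigma\text{ odd}}\form{c_p\gamma_p}.
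\]
\end{lemma}
\begin{proof}
The algebra $Q=R/gR$ is an Artinian local complete intersection. Since $\overline R/R$ is finite dimensional, $\dim_kQ=\dim_k\overline R/g\overline R=\sum_po_p$.

For $u,v\in\prod_pk((t))$, let $\beta(u,v)$ be the coefficient of $t^{\sigma-1}$ in $\sum_pc_pu_pv_p/g_p$. By Lemma \ref{Lemma CB}, the orthogonal complement of $R$ under $\beta$ is $gR$. Thus $\beta$ induces a nondegenerate form $q$ on $Q$. As $\beta(u,v)=\beta(uv,1)$, it is an EKL form by Remark \ref{Remark intrinsic}.

The orthogonal complement of $\overline R$ is $gt^\sigma\overline R$, so $\beta$ also induces a nondegenerate form on $M=\overline R/gt^\sigma\overline R$. The image of $gR$ in $M$ is totally isotropic, and its orthogonal complement is the image of $R$. Hence $q\sim M$.

Finally, $M$ is the orthogonal sum of the spaces $k[t]/(t^{N_p})$, where $N_p=o_p+\sigma$. On such a summand $\beta(t^a,t^b)$ is zero for $a+b\geq N_p$, and equals $c_p/\gamma_p$ for $a+b=N_p-1$. The summand is therefore hyperbolic if $N_p$ is even, and Witt equivalent to $\form{c_p\gamma_p}$ if $N_p$ is odd.
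\end{proof}

\begin{proposition}\label{Prop free}
Let $\Gamma\subseteq k^m$ be a grid, and let $q$ be a form of rank $\mu$ and anisotropic dimension $r\leq e$. If $\mu\geq\sigma e+r$, then $q$ is an EKL form in $m+1$ variables.
\end{proposition}
\begin{proof}
Write $q\sim\form{a_1,\ldots,a_r}$, and choose $r$ points of $\Gamma$. At the $i$-th of them put $g_p=(a_i/c_p)t^{\sigma+1}$, and at the other points of $\Gamma$ put $g_p=t^\sigma$. These orders add up to $\sigma e+r$.

The number $\sigma e$ is even, because $\sigma$ is even when all the $d_i$ are odd. Since $\mu\equiv r\pmod 2$, the difference $\mu-\sigma e-r$ is even too. Multiply one of the $g_p$ by $t^{\mu-\sigma e-r}$. The resulting element lies in $t^\sigma\overline R\subseteq R$, and Lemma \ref{Lemma branches} gives an EKL form with the rank and Witt class of $q$.
\end{proof}

For the converse statements we use square-zero ideals, following Eisenbud and Levine \cite{EL}. Observe that the orthogonal complement of an ideal $\fa\subseteq Q$ under an EKL form is $0:\fa$.

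\begin{lemma}\label{Lemma EL}
Let $q$ be an EKL form on $(Q,\m)$. Let $\fa$ be maximal among the ideals of $Q$ with square zero, and set $\fb=0:\fa$. Then
\[
r\leq\mu-2\dim_k\fa\leq\dim_k\fb/\m\fb .
\]
\end{lemma}
\begin{proof}
We have $q\sim\fb/\fa$, and this space has dimension $\mu-2\dim_k\fa$. It remains to see that $\m\fb\subseteq\fa$. If not, let $j\geq1$ be the largest integer with $\m^j\fb\not\subseteq\fa$. Then $(\m^j\fb)^2=(\m^{2j}\fb)\fb\subseteq\fa\fb=0$. So $\fa+\m^j\fb$ has square zero, against the maximality of $\fa$.
\end{proof}

\begin{theorem}\label{Theorem plane}
A form of rank $\mu$ and anisotropic dimension $r$ is an EKL form in two variables if and only if $\mu\geq r^2$.
\end{theorem}
\begin{proof}
Assume that $\mu\geq r^2$. If $r\leq1$, the form is obtained on $k[x]/(x^\mu)$, by a suitable choice of $\varphi(x^{\mu-1})$. If $r\geq2$, then $k$ has at least $r$ elements, since forms of rank three over a finite field are isotropic. Apply Proposition \ref{Prop free} to a set $\Gamma\subseteq k$ of $r$ points, for which $\sigma e+r=r^2$.

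The converse is the case $n=2$ of the inequality in \cite{EL}; we include the argument. Let $\delta=\min\{\ord f_1,\ord f_2\}$, and let $\fb$ be as in Lemma \ref{Lemma EL}. To bound $\dim\fb/\m\fb$ we may extend scalars to an infinite field. For a general linear form $\ell$ we then have
\[
\dim\fb/\m\fb\leq\dim\fb/\ell\fb=\dim(0:_\fb\ell)\leq\dim(0:_Q\ell)=\dim Q/\ell Q=\delta .
\]
Hence $r^2\leq\delta^2\leq\mu$.
\end{proof}

\begin{remark}
Let $n\geq2$, $r\geq2$ and $d=\lceil r^{1/(n-1)}\rceil$. Applying Proposition \ref{Prop free} with $d_1=\cdots=d_{n-1}=d$, we see that every form of anisotropic dimension $r$ and rank at least $(n-1)d^n$ is an EKL form in $n$ variables. For fixed $n$, the necessary condition $\mu\geq r^{n/(n-1)}$ of \cite{EL} is thus sharp up to a constant factor in every Witt class.
\end{remark}

We now turn to algebras of larger embedding dimension.

\begin{lemma}\label{Lemma second socle}
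If $(Q,\m)$ is as in Remark \ref{Remark intrinsic} and has embedding dimension $n\geq3$, then $0:\m^2\subseteq\m^2$. In particular, $0:\m^2$ is a square-zero ideal of dimension $n+1$.
\end{lemma}
\begin{proof}
Write $Q=S/I$, with $S=k[[x_1,\ldots,x_n]]$ and $I\subseteq\m_S^2$. The socle of $Q$ has dimension one, so $\m^2\neq0$ and $0:\m^2\subseteq\m$. Suppose that $u\in\m_S\smallsetminus\m_S^2$ annihilates $\m^2$. Multiplication by $u$ maps $\m/\m^2$ to the socle, with kernel of dimension at least $n-1\geq2$. So there are independent linear forms $y_1,y_2$ with $uy_1,uy_2\in I$. These two elements are independent modulo $\m_S^3$, which contains $\m_SI$. They are then part of a minimal generating set of $I$, hence a regular sequence. This is impossible, as they have the common factor $u$. The last assertion follows from $\dim_k(0:\m^2)=\dim_kQ/\m^2$.
\end{proof}

\begin{theorem}\label{Theorem small}
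Assume that $r\leq4$ or that $\mu\leq14$. A form of rank $\mu$ and anisotropic dimension $r$ is an EKL form if and only if $r\leq4$ and $\mu\geq\min\{r^2,12\}$. In this case, three variables suffice.
\end{theorem}
\begin{proof}
If $r\leq3$ and $\mu\geq r^2$, use Theorem \ref{Theorem plane}. If $r=4$ and $\mu\geq12$, use Proposition \ref{Prop free} with $\Gamma=\{0,1\}^2$.

Conversely, let $q$ be an EKL form on an algebra $Q$ of embedding dimension $n$. If $\mu\geq15$ there is nothing to prove, so assume that $\mu\leq14$. Then $n\leq3$ by Remark \ref{Remark intrinsic}. If $n\leq2$, Theorem \ref{Theorem plane} gives $r^2\leq\mu$, and we are done.

Let $n=3$. By Lemma \ref{Lemma second socle}, we can choose $\fa$ in Lemma \ref{Lemma EL} to contain $0:\m^2$. This gives $\mu\geq r+8\geq\min\{r^2,12\}$. Suppose that $r\geq5$. Then $2\dim_k\fa\leq9$, which forces $\fa=0:\m^2$ and $\fb=\m^2$. Lemma \ref{Lemma EL} now gives $\dim_k\m^2/\m^3\geq5$. So the quadratic parts of the three equations of $Q$ span a space of dimension at most one. After a linear change of the equations, their orders are at least $2,3,3$. Then $\mu\geq18$, a contradiction.
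\end{proof}

\section{Cayley-Bacharach relations and EKL forms in $n$ variables}\label{Section high}

This section is devoted to Theorem \ref{THMX N}. In Proposition \ref{Prop free} we took $g$ of order at least $\sigma$, so that its leading coefficients were unconstrained. For the upper bound we lower the order to about $\sigma/2$. The leading coefficients must then satisfy the relations of Lemma \ref{Lemma CB}. There are few of these, and we can solve them by adding hyperbolic planes.

\begin{proposition}\label{Prop CB}
Let $k$ be infinite and let $\Gamma\subseteq k^m$ be a grid. Let $j$ be an even integer such that $0\leq j<\sigma/2$ and $L=\sigma-1-j\geq1$, and set $s=\dim_kV_j$. If a form $q$ of rank $\mu$ and anisotropic dimension $r$ satisfies
\[
r+2s<e\qquad\text{and}\qquad\mu\geq Lr+\sigma(e-r),
\]
then $q$ is an EKL form in $m+1$ variables.
\end{proposition}
\begin{proof}
Order each $S_i=\{s_{i,0},\ldots,s_{i,d_i-1}\}$, so that the points of $\Gamma$ are indexed by the vectors $\alpha$ with $0\leq\alpha_i<d_i$. Let $\Gamma^-$ be the set of points with $|\alpha|\leq j$, and $\Gamma^+$ the set of those with $|\alpha|\geq\sigma-j$. These sets are disjoint, and each has $s$ elements, say $\Gamma^\pm=\{p_1^\pm,\ldots,p_s^\pm\}$. The restriction $V_j\to k^{\Gamma^-}$ is bijective, because it is triangular with non-zero diagonal in the Newton basis $\prod_i\prod_{l<\alpha_i}(x_i-s_{i,l})$.

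Consider the $s$ linear functionals $u\mapsto u(p_l^-)-\lambda u(p_l^+)$ on $V_j$. Their determinant is a polynomial in $\lambda$ which does not vanish at $0$. As $k$ is infinite, we can fix a non-zero square $\lambda$ for which they form a basis of $V_j^*$.

Write $q\sim\form{a_1,\ldots,a_r}$. Define $z\in k^\Gamma$ by giving it the values $a_1,\ldots,a_r$ at $r$ points outside $\Gamma^-\cup\Gamma^+$, the values $b_l$ and $-\lambda b_l$ at $p_l^-$ and $p_l^+$, and the value zero elsewhere. By the choice of $\lambda$, there are $b_1,\ldots,b_s\in k$ such that $\sum_pz_pu_p=0$ for all $u\in V_j$. Lemma \ref{Lemma CB} then shows that $(z_p/c_p)_p\in V_L$. Put
\[
g_p=\begin{cases}(z_p/c_p)\,t^L&\text{if }z_p\neq0,\\ t^\sigma&\text{if }z_p=0.\end{cases}
\]
Then $g\in V_Lt^L+t^\sigma\overline R\subseteq R$. Since $L+\sigma$ is odd, Lemma \ref{Lemma branches} gives an EKL form with Witt class
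\[
\form{a_1,\ldots,a_r}+\sum_{b_l\neq0}\form{b_l,-\lambda b_l}\sim q .
\]
Its rank $\mu_0$ is at most $Lr+\sigma(e-r)\leq\mu$, and $\mu-\mu_0$ is even because the Witt classes agree. As $r+2s<e$, there is a point $p$ with $z_p=0$. Replacing $g_p$ by $t^{\sigma+\mu-\mu_0}$ at this point raises the rank to $\mu$ and preserves the Witt class.
\end{proof}

\begin{example}
Take $\Gamma=\{0,1\}^{10}$ and $j=2$, so that $e=1024$, $s=56$ and $L=7$. Every form of anisotropic dimension $911$ and rank at least $7507$ is an EKL form. Proposition \ref{Prop free} would require rank $11151$ with the same grid, and a plane germ needs rank at least $911^2=829921$.
\end{example}

\begin{theorem}\label{Theorem upper}
We have $N(r)\leq\frac12r\log_2r+O\big(r\sqrt{\log r\,\log\log r}\big)$.
\end{theorem}
\begin{proof}
Let $r$ be large. A field with an anisotropic form of rank $r$ is infinite. Put
\[
\rho=\log_2r,\qquad m=\lfloor\rho-\tfrac12\log_2\rho\rfloor,\qquad D=\lceil r/2^m\rceil+1\leq2\sqrt\rho+2,
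\]
and let $\Gamma=\{0,1\}^m\times S$, where $|S|=D$. Then $\sigma=m+D-1$ and $2^m\leq e-r\leq2^{m+1}\leq2r/\sqrt\rho$. Let $j$ be the largest even integer not exceeding $m/2-\sqrt{m\ln m}$. Hoeffding's inequality gives
\[
s\leq D\sum_{i\leq j}\binom mi\leq\frac{D\,2^m}{m^2},
\]
so $r+2s<e$ for large $r$. Moreover $L\leq m/2+\sqrt{m\ln m}+D$, and $\sigma(e-r)=O(r\sqrt\rho)$. The claim follows from Proposition \ref{Prop CB}.
\end{proof}

We now come to the lower bound. Its main ingredient is the following theorem, which limits the effect of terms of high degree on the Witt class.

\begin{theorem}\label{Theorem jet}
Let $\operatorname{char}k=0$, let $q$ be the EKL form of $f=(f_1,\ldots,f_n)$, and let $\mu$ be its rank. Let $L\geq1$ be an integer, and let $k_0\subseteq k$ be a subfield containing the coefficients of all the terms of $f$ of degree less than $L$. Let $K=k(v_1,\ldots,v_n)$, where the $v_i$ are indeterminates. Then
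\[
q_K\sim q_0\perp q_1,
\]
where $q_0$ is defined over $k_0(v_1,\ldots,v_n)$ and $q_1$ has rank at most $\mu/L$.
\end{theorem}
\begin{proof}
We study the solutions of $f(x)=tv$ over $K((t))$. Let $\partial\colon W(K((t)))\to W(K)$ be the first residue homomorphism of Witt groups, given by $\partial\form a=\form a$ and $\partial\form{at}=0$ for $a\in K^*$.

Let $F=k(x_1,\ldots,x_n,t)$. For an $n$-tuple $h$ of polynomials in $k[x]$, with Jacobian determinant $J_h$, let $\mathcal W(h)$ be the set of real valuations $w$ of $F$ with the following properties: $w$ is trivial on $k$, $w(t)=1$, and the elements $h_i/t$ have value zero and algebraically independent residues over $k$. Writing $F_w$ for the completion, we have
\begin{equation}\label{Eq etale}
K((t))[x]/(h-tv)=\prod_{w\in\mathcal W(h)}F_w .
\end{equation}
Indeed, if the $h_i$ are algebraically dependent, both sides are the zero ring. Otherwise $K(t)[x]/(h-tv)$ is the field $F$, which is finite over $K(t)$ through $v_i\mapsto h_i/t$, and $\mathcal W(h)$ is the set of extensions of the $t$-adic valuation. For $w\in\mathcal W(h)$, let $e_w$ be the ramification index and $\kappa_w\supseteq K$ the residue field, and put
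\[
\alpha(w)=\min_iw(x_i),\qquad\tau_w(h)=\partial\big(\Tr_{F_w/K((t))}\form{J_h}\big)\in W(K).
\]

\emph{Step 1: decomposing $q$.} The algebra $B=K[[t,x]]/(f-tv)$ is a complete intersection which is free of rank $\mu$ over $K[[t]]$. By Scheja and Storch \cite{SS} (see also \cite{KW}), there is a $K[[t]]$-linear map $\eta\colon B\to K[[t]]$ such that the form $\eta(bb')$ is unimodular, its reduction modulo $t$ is $q_K$, and $\Tr_{B/K[[t]]}(b)=\eta(J_fb)$. The algebra $B[1/t]$ is the factor of \eqref{Eq etale} given by the solutions which specialize to the origin, that is, by the $w\in\mathcal W(f)$ with $\alpha(w)>0$. On this algebra the form is $\Tr\form{1/J_f}\cong\Tr\form{J_f}$. Therefore
\begin{equation}\label{Eq sum}
q_K\sim\sum_{\alpha(w)>0}\tau_w(f),\qquad\mu=\sum_{\alpha(w)>0}e_w[\kappa_w:K].
\end{equation}

\emph{Step 2: computing $\tau_w(h)$.} As the characteristic is zero, $F_w=\kappa_w((\pi))$, with $t=\gamma\pi^{e_w}$ and $\gamma\in\kappa_w^*$. Let $\beta\pi^j$ be the leading term of $J_h$, so that $\form{J_h}\cong\form{\beta\pi^j}$. Consider the transfer of this form to $\kappa_w((t))$, in the basis $\pi^a$ with $0\leq a<e_w$. The elements $\pi^a$ and $\pi^b$ pair non-trivially exactly when $e_w$ divides $a+b+j$. The pairs with $a\neq b$ span hyperbolic planes. An index $a$ with $2a+j=le_w$ gives the diagonal entry $e_w\beta(t/\gamma)^l$, which has non-zero first residue only if $l$ is even. There is one index with $l$ even if $j$ is even, and none if $j$ is odd. Hence
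\begin{equation}\label{Eq tau}
\tau_w(h)=\begin{cases}\Tr_{\kappa_w/K}\form{e_w\beta}&\text{if $j$ is even,}\\0&\text{if $j$ is odd.}\end{cases}
\end{equation}
Note that, for even $j$, the square class of $\beta$ does not depend on the uniformizer.

If $0<\alpha(w)\leq1/L$, then $e_w\geq L$, since $\alpha(w)\in\frac1{e_w}\ZZ$. By \eqref{Eq sum} and \eqref{Eq tau}, these valuations contribute to $q_K$ a form $q_1$ of rank at most $\sum[\kappa_w:K]\leq\mu/L$.

\emph{Step 3: truncating $f$.} Let $f^0$ consist of the terms of $f$ of degree less than $L$. If $w$ is a valuation of $F$, trivial on $k$, with $w(t)=1$ and $\alpha(w)>1/L$, then $\varepsilon_i=(f_i-f_i^0)/t$ has positive value. So $w$ belongs to $\mathcal W(f)$ if and only if it belongs to $\mathcal W(f^0)$. In that case $e_w$ and the embedding $K\to\kappa_w$ are the same for $f$ and for $f^0$.

To compare the Jacobians, view $F_w=\kappa_w((\pi))$ as an extension of $K((t))$ through $v=f/t$. The derivation $D_l=\partial/\partial v_l$ of $K$ extends to $\kappa_w$. It then extends continuously to $F_w$ by $D_l\pi=-\pi D_l\gamma/(e_w\gamma)$. This extension kills $t$ and preserves the maximal ideal of the valuation ring. By the chain rule,
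\[
J_{f^0}/J_f=\det\big(D_l(v_i-\varepsilon_i)\big)\equiv1\pmod\pi .
\]
It follows from \eqref{Eq tau} that $\tau_w(f)=\tau_w(f^0)$.

The valuations with $\alpha(w)>1/L$ therefore contribute to $q_K$ the class $q_0=\partial\big(\Tr_{C/K((t))}\form{J_{f^0}}\big)$. Here $C$ is the factor of $K((t))[x]/(f^0-tv)$ given by the solutions all of whose coordinates have value greater than $1/L$. Both $C$ and $J_{f^0}$ are obtained by base change from $k_0(v)((t))$, and $\partial$ commutes with this base change. Hence $q_0$ is defined over $k_0(v)$.
\end{proof}

To conclude, we use the standard cohomological argument showing that a generic form cannot be defined with few parameters (see \cite{Rei}).

\begin{theorem}\label{Theorem lower}
Let $k=\CC(a_1,\ldots,a_r)$, where the $a_i$ are indeterminates. If an EKL form of rank $\mu$ over $k$ is Witt equivalent to the anisotropic form $\form{a_1,\ldots,a_r}$, then $\mu\geq(\frac14-o(1))\,r\log_2r$. In particular, the same lower bound holds for $N(r)$.
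\end{theorem}
\begin{proof}
Let $r$ be large, and put $M=\log_2\mu\geq\log_2r$ and $L=\lfloor M/4\rfloor$. By Remark \ref{Remark intrinsic}, the form is the EKL form of a map $f$ in $n\leq M$ variables. Apply Theorem \ref{Theorem jet}, taking for $k_0$ the field generated over $\CC$ by the coefficients of the terms of degree less than $L$. Let $K_1\subseteq K$ be generated over $k_0(v)$ by the entries of a diagonalization of $q_1$. The Witt class of $\form{a_1,\ldots,a_r}_K$ comes from $K_1$, and
\[
\operatorname{trdeg}_\CC K_1\leq n\binom{n+L}{n}+n+\frac\mu L .
\]

Since $-1$ is a square in $K$, the Stiefel-Whitney classes \cite{Mil} of a form over $K$ depend only on its Witt class. The $r$-th class of $\form{a_1,\ldots,a_r}$ is the symbol $(a_1)\cdots(a_r)\in H^r(K,\ZZ/2)$. It is non-zero, as one sees by taking residues at $a_1=0,\ldots,a_r=0$ in turn. Thus $H^r(K_1,\ZZ/2)\neq0$. The cohomological dimension of an extension of $\CC$ is at most its transcendence degree \cite[Chapter II, \S4.2]{Ser}, so $r\leq\operatorname{trdeg}_\CC K_1$.

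From $\binom{n+L}{n}(1/5)^L(4/5)^n\leq1$ we get $\binom{n+L}{n}\leq(5^{5/4}/4)^M\leq\mu^{0.91}$. Therefore
\[
r\leq M\mu^{0.91}+M+\frac{\mu}{\lfloor M/4\rfloor}=(4+o(1))\frac{\mu}{\log_2\mu},
\]
and the claim follows because $\mu\geq r$.
\end{proof}

We end by showing that this obstruction is not detected by the rank and the anisotropic dimension. The real germs used below attain the Petrovskii-Oleinik bound for quadratic maps, whose sharpness is due to Khovanskii \cite{Kho}.

\begin{corollary}\label{Corollary not numerical}
Let $n$ be a sufficiently large even integer, $\mu=2^n$ and $r=\binom n{n/2}$. Over $k=\RR(a_1,\ldots,a_r)$ there are two forms of rank $\mu$ and anisotropic dimension $r$, exactly one of which is an EKL form.
\end{corollary}
\begin{proof}
Let $m=n-1$ and $\Gamma=\{0,1\}^m\subseteq\RR^m$. Then $\sigma=m$ is odd, and $c_p=(-1)^{m-|p|}$, where $|p|=\sum_ip_i$. Apply Lemma \ref{Lemma branches} to $g_p=\big((|p|-n/2)^2-\frac14\big)t^2$. The leading coefficient is negative exactly when $|p|=n/2$, and $\sum_pc_p=0$. We obtain a real EKL form of rank $2^n$ and signature $\pm2\binom{m}{n/2}=\pm r$. Its anisotropic dimension is still $r$ over the purely transcendental extension $k$.

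On the other hand, $\form{a_1,\ldots,a_r}\perp\frac{\mu-r}2\HH$ is not an EKL form, even over $\CC(a_1,\ldots,a_r)$. This follows from Theorem \ref{Theorem lower}, since $\mu=O(r\sqrt{\log r})$.
\end{proof}

\end{document}
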